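\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\rem}{\smallskip\noindent\textit{Remark:}~}
\newcommand{\Fl}{\overline{\mathbb F}_l}
\newcommand{\Zl}{\overline{\mathbb Z}_l}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OC}{\mathcal O}
\newcommand{\UC}{\mathcal U}
\newcommand{\VC}{\mathcal V}
\newcommand{\HC}{\mathcal H}
\newcommand{\FC}{\mathcal F}
\newcommand{\KC}{\mathcal K}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{Local Ihara's lemma via Artin vanishing}
\author{Claude}
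\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer's local Ihara lemma asserts that the middle cohomology of the Lubin--Tate
tower, reduced modulo $l$, has no degenerate irreducible subspace under the
mirabolic group, both with and without compact supports. We give a short local
proof of the assertion with compact supports, for every $l\neq p$ and for
arbitrary subspaces. Its geometric inputs are Drinfeld level structures and Artin
vanishing. The assertion without supports is false in general, already for
$GL_3$. We give counterexamples, prove it for all but finitely many $l$, and show
that a version for quotients holds for every $l$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The generalization of Ihara's lemma proposed by Clozel, Harris and Taylor
\cite{CHT} predicts that certain spaces of automorphic forms modulo $l$ have only
non-degenerate irreducible subrepresentations. In \cite{Boy}, Boyer formulated a
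local analogue for the Lubin--Tate tower.

Let $K/\mathbb Q_p$ be a finite extension, with ring of integers $\OC$,
uniformizer $\varpi$ and residue field $\mathbb F_q$. Fix a prime $l\neq p$ and an
integer $d\geq 2$ (for $d=1$ there is nothing to prove), and put $G=GL_d(K)$. A
\emph{mirabolic group} will mean either the group $M_d$ of matrices with last row
$(0,\dots,0,1)$, or the group $P_d$ of matrices with first column
${}^t(1,0,\dots,0)$. In characteristic zero, every non-zero mirabolic submodule of
an irreducible non-degenerate representation of $G$ is non-degenerate
\cite[6.8]{Zel}. For the reduction of a stable lattice this may fail, depending on
the lattice.

Let $X_n$ be the Lubin--Tate space of height $d$ and level $n$, over the completion
of $\overline K$. Set
$$\VC_\Lambda=\varinjlim_n H^{d-1}_c(X_n,\Lambda),\qquad
\UC_\Lambda=\varinjlim_n H^{d-1}(X_n,\Lambda),$$
$$\VC=\VC_{\Zl}\otimes_{\Zl}\Fl,\qquad \UC=\UC_{\Zl,free}\otimes_{\Zl}\Fl,$$
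where \emph{free} denotes the quotient by torsion. A superscript $\varpi$ indicates
the same objects for the tower $X_n/\varpi^\Zm$. The main theorem of \cite{Boy}
states that every irreducible $M_d$-subspace of $\VC$, and of $\UC$, is
non-degenerate. We prove the first half in a stronger form.

\begin{thmA}[cf.\ \S\ref{sec-V}]
Every non-zero subspace of $\VC$, $\VC^\varpi$ or $\VC_{\Fl}$ which is stable under
a mirabolic group is non-degenerate.
\end{thmA}

We do not prove the second half in full, because \emph{it is false as stated}. Let
$e$ be the order of $q$ modulo $l$ if $q\not\equiv 1 \bmod l$, and let $e=l$
otherwise.

\begin{thmB}[cf.\ \S\ref{sec-U}]\leavevmode
\begin{enumerate}
\item[(i)] If $d>e$ and $l\nmid d(q^d-1)$, then $\UC$ and $\UC^\varpi$ contain
degenerate irreducible subspaces, for $G$ and for each mirabolic group.
\item[(ii)] If $d<e$, then every non-zero subspace of $\UC$ or $\UC^\varpi$ which
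is stable under a mirabolic group is non-degenerate.
\item[(iii)] For every $l\neq p$, every irreducible $G$-quotient of $\UC^\varpi$ is
non-degenerate.
\end{enumerate}
\end{thmB}

\rem Part (i) applies when $d=3$ and $l\geq5$ divides $q+1$, for instance to
$K=\mathbb Q_{19}$ and $l=5$. The obstruction is Poincar\'e duality: a lattice in
the Steinberg representation splits off from the cohomology with compact supports,
and its dual splits off from the cohomology without supports. When their reductions
are reducible, they cannot both have non-degenerate socle. Part (ii) covers all but
finitely many $l$. We do not decide the assertion on subspaces of $\UC$ in the
remaining case, where $d\geq e$ and $l\mid d(q^d-1)$.

\medskip

The argument of \cite{Boy}, the only earlier one we know, is global. It filters the
integral nearby cycles of Kottwitz--Harris--Taylor Shimura varieties and follows the
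lattices through these filtrations, starting from the rational description of
\cite{Boy09}. Our proof of Theorem A uses no Shimura variety, no perverse sheaf and
no knowledge of the rational cohomology. It has three steps.
\begin{itemize}
\item A degenerate submodule produces a non-zero vector, in a twisted Jacquet
module, which is fixed by a whole root group (Lemma \ref{lem-deg}).
\item A class with compact support lives on a compact subset of the tower. A large
element of the root group moves this set so far that an explicit analytic function
is close to $0$ on the set and close to $1$ on its translate (Lemma \ref{lem-sep}).
\item On a Stein space, non-zero classes of middle degree which are separated in
this way are distinct (Corollary \ref{cor-runge}).
\end{itemize}

The first step is the standard theory of Bernstein and Zelevinsky \cite{BZ}. In the
second we use absolute values of Weinstein's coordinates at infinite level
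\cite{Wei}, which are close to the norms used by Faltings and Fargues to map the
tower to the building \cite{FGL}. We construct them directly. The separating function
is modelled on Lubin's formula for a quotient isogeny \cite{Lub}. The third step is a
non-archimedean analogue of the theorem of Andreotti and Narasimhan on Runge pairs
\cite{AN}; see \cite{Ben} for a recent account of the complex case. We deduce it from
Artin vanishing on the square of the space.

Theorem A is proved in \S\ref{sec-V}, using only \S\ref{sec-mira},
\S\ref{sec-geo} and \S\ref{sec-runge}. Theorem B is deduced from it in
\S\ref{sec-U}, where the rational cohomology is used.

\section{Reminders on representations of $GL_d(K)$}

Representations are smooth, and over $\Fl$ unless otherwise specified.

\subsection{Degenerate representations of mirabolic groups}\label{sec-mira}

Let $e_1,\dots,e_d$ be the standard basis of $K^d$ and $U$ the upper triangular
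unipotent group. Put $\psi(u)=\psi_0(\sum_k u_{k,k+1})$, where
$\psi_0:K\to\Zl^\times$ is a non-trivial smooth character. For a closed subgroup
$N\subset U$, the functor of twisted coinvariants $\tau\mapsto\tau_{N,\psi}$ is
exact, since $N$ is an increasing union of pro-$p$ groups. A representation $\tau$
of $G$ or of a mirabolic group is \emph{non-degenerate} if $\tau_{U,\psi}\neq0$,
that is, if its $d$-th derivative is non-zero. This does not depend on $\psi_0$.

We use the following facts from \cite[\S3]{BZ}; for modular coefficients see
\cite[III.1]{Vig}. Let $V_j$ be the unipotent radical of $M_j$.
\begin{enumerate}
\item[(BZ1)] If $\tau$ is a representation of $M_j$ with $\tau_{V_j,\psi}=0$, then
$V_j$ acts trivially on $\tau$.
\item[(BZ2)] A non-degenerate representation of $M_d$ contains the compactly induced
representation $\operatorname{ind}_U^{M_d}\psi$.
\item[(BZ3)] An irreducible representation of $G$ has finite length under a
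mirabolic group.
\end{enumerate}

\begin{lemma}\label{lem-deg}
Let $\sigma\neq0$ be a degenerate representation of a mirabolic group. There are
indices $i<j$ and a closed subgroup $N\subset U$ with the following properties.
\begin{enumerate}
\item[(a)] $N$ fixes $e_i$ and $e_j$ modulo $E=\langle e_1,\dots,e_{i-1}\rangle$.
\item[(b)] $\sigma_{N,\psi}\neq0$.
\item[(c)] For $a\in K$, let $u_a\in U$ send $e_j$ to $e_j-ae_i$ and fix the other
basis vectors. Then $c$ and $u_ac$ have the same image in $\sigma_{N,\psi}$ for all
$c\in\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first $M_d$. Let $N_j\subset U$ be the subgroup fixing $e_1,\dots,e_j$.
Then $\sigma_j=\sigma_{N_j,\psi}$ is a representation of $M_j$, embedded in the
upper left corner, and $\sigma_{j-1}=(\sigma_j)_{V_j,\psi}$. Since
$\sigma_d=\sigma\neq0$ and $\sigma_1=0$, there is $j\geq2$ with $\sigma_j\neq0$ and
$\sigma_{j-1}=0$. By (BZ1), $V_j$ acts trivially on $\sigma_j$. Take $i=1$ and
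$N=N_j$.

For $P_d$, apply the automorphism $g\mapsto w_0\,{}^tg^{-1}w_0$, where $w_0$ is the
antidiagonal permutation matrix. It preserves $U$, inverts $\psi$ and exchanges
$M_d$ and $P_d$. It sends the root group $(1,j)$ to the root group $(i,d)$ with
$i=d+1-j$, and it sends $N_j$ to the subgroup of $U$ acting trivially on
$K^d/\langle e_1,\dots,e_{i-1}\rangle$.
\end{proof}

\subsection{Contragredients and Steinberg representations}

This subsection is used only for Theorem B.

\begin{lemma}\label{lem-dual}
An admissible representation $\pi$ of $G$ is non-degenerate if and only if its
contragredient $\pi^\vee$ is.
\end{lemma}

\begin{proof}
If $\pi$ is non-degenerate, it contains $\operatorname{ind}_U^{M_d}\psi$ by (BZ2).
Restricting linear forms gives a non-zero $M_d$-map from $\pi^\vee$ to the smooth dual
of this subspace, which is $\operatorname{Ind}_U^{M_d}\psi^{-1}$ up to an unramified
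twist. By Frobenius reciprocity $\pi^\vee$ is non-degenerate. The converse follows by
biduality.
\end{proof}

Let $\pi_0$ be an integral irreducible cuspidal $\Ql$-representation of $GL_g(K)$.
Its reduction $\varrho$ is irreducible \cite[III.5.10]{Vig}. Let $\epsilon(\varrho)$
be the number of distinct twists $\varrho\otimes|\det|^k$ with $k\in\Zm$. Put
$m(\varrho)=\epsilon(\varrho)$ if $\epsilon(\varrho)>1$, and $m(\varrho)=l$
otherwise. For the trivial character of $K^\times$ we get $m(\varrho)=e$.

\begin{propo}[{\cite[Proposition 3.1.5]{Boy11}}]\label{prop-st}
The reduction modulo $l$ of the generalized Steinberg representation $\St_s(\pi_0)$
is irreducible if and only if $s<m(\varrho)$.
\end{propo}

\section{The geometric objects}\label{sec-geo}

\subsection{The Lubin--Tate tower}\label{sec-LT}

We recall the standard facts from \cite{Dri} and \cite[\S2]{Str}. The Berkovich space
$X_n$ parametrizes deformations, by quasi-isogenies, of the formal $\OC$-module of
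dimension $1$ and height $d$ over $\overline{\mathbb F}_p$, together with a Drinfeld
structure of level $n$. It is the disjoint union of the spaces $X_n^{(h)}$, where
$h\in\Zm$ is the height of the quasi-isogeny. Each $X_0^{(h)}$ is an open polydisc of
dimension $d-1$, and the maps $X_{n+1}\to X_n$ are finite \'etale and surjective. So
the topological space $X_\infty=\varprojlim X_n$ is locally compact, and its
projections to the $X_n$ are proper and surjective.

A point $z\in X_\infty$ gives a formal $\OC$-module $\Sigma_z$ over the integers of
a complete algebraically closed field, and an isomorphism $\iota_z$ from $K^d/\OC^d$
onto its group of torsion points. The group $G$ acts on the tower, each element acting
through finite \'etale maps $X_{n'}\to X_n$ for $n'\gg n$. If $g\OC^d\subset\OC^d$,
then
\begin{equation}\label{eq-action}
\Sigma_{gz}=\Sigma_z/\iota_z(g^{-1}\OC^d),\qquad
\iota_{gz}=\phi\circ\iota_z\circ g^{-1},
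\end{equation}
where $\phi$ is the quotient isogeny. The scalar $\varpi$ changes only the
quasi-isogeny. An element $g$ shifts $h$ by $\pm\operatorname{val}(\det g)$. The other
usual convention for the action differs by $g\mapsto{}^tg^{-1}$. This is harmless,
since we treat both mirabolic groups. The group $D^\times$, where $D$ is the central
division algebra over $K$ of invariant $1/d$, acts on each $X_n$ and commutes with $G$.

Choose a coordinate on the universal formal module for each $h$. For $w\in K^d$, the
coordinate of $\iota(w)$ is an analytic function $T_w$ on $X_n$ for $n$ large. It
depends only on $w$ modulo $\OC^d$, and it is invertible if $w\notin\OC^d$. Its
absolute value does not depend on the coordinate. In a formal group the difference of
$T$ and $T'$ is $T-T'$ times a unit, so
\begin{equation}\label{eq-ultra}
|T_w|<1,\qquad |T_w-T_{w'}|=|T_{w-w'}|.
\end{equation}
In particular $w\mapsto|T_w(z)|$ satisfies the ultrametric inequality. By Weierstrass
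preparation, an isogeny $\phi$ with source $\Sigma_z$ satisfies
\begin{equation}\label{eq-isog}
|\phi(t)|=\prod_{\alpha\in\ker\phi}|t-\alpha|\qquad\text{for }|t|<1.
\end{equation}

\subsection{The size of a vector}

\begin{lemma}\label{lem-size}
For $z\in X_\infty$ and $w\in K^d\setminus\{0\}$, the sequence
$|T_{\varpi^{-m}w}(z)|^{q^{md}}$ is constant for large $m$. Call its value
$\|w\|_z\in(0,1)$. Let $A\subset X_\infty$ be compact.
\begin{enumerate}
\item[(a)] The index from which the sequence is constant can be chosen uniformly for
$z\in A$ and $w$ in a compact subset of $K^d\setminus\{0\}$. In particular $\|w\|_z$
is continuous in $z$.
\item[(b)] $\|w\|_z\to1$ as $w\to\infty$, uniformly for $z\in A$.
\item[(c)] $\|gw\|_{gz}=\|w\|_z$ for $g\in SL_d(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<\delta\leq r<1$ such that $\delta\leq|T_w|\leq r$ on $A$ for all
$w\in\varpi^{-1}\OC^d\setminus\OC^d$. Apply \eqref{eq-isog} to multiplication by
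$\varpi$. At each point of $A$ we get
$$|T_{\varpi w}|=|T_w|^{q^d}\ \text{ if }|T_w|>r,\qquad
|T_{\varpi w}|\leq r|T_w|\ \text{ if }|T_w|\leq r.$$
If $w$ has exact order $\varpi^k$ modulo $\OC^d$, with $k\geq1$, and $|T_w|\leq r$,
it follows that $\delta\leq|T_{\varpi^{k-1}w}|\leq r^k$. Hence there is $k_0$ such
that $|T_w|>r$ on $A$ for all $w\notin\varpi^{-k_0}\OC^d$. The sequence, indexed by
$m\in\Zm$, is therefore constant as soon as $\varpi^{-m}w\notin\varpi^{-k_0}\OC^d$.
This proves (a). If $w\notin\varpi^{-k_0-k}\OC^d$ we can take $m=-k$, so
$\|w\|_z>r^{q^{-kd}}$. This proves (b).

For (c), choose $k$ with $\varpi^kg\OC^d\subset\OC^d$. By \eqref{eq-action},
$\iota_{gz}(gw)=\phi(\iota_z(\varpi^{-k}w))$ for all $w$, where $\phi$ has degree
$q^{kd}$. By \eqref{eq-isog}, $|\phi(t)|=|t|^{q^{kd}}$ when $|t|$ is close to $1$. So
$|T_{\varpi^{-m}gw}(gz)|=|T_{\varpi^{-m-k}w}(z)|^{q^{kd}}$ for large $m$.
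\end{proof}

\subsection{A separating function}

\begin{nota}\label{nota-W}
Let $E\subset K^d$ be a subspace, and let $x,y\in K^d$ be linearly independent modulo
$E$. For $w\notin E$, put $\|w\|_{z,E}=\inf_{\lambda\in E}\|w+\lambda\|_z$. Define
\begin{align*}
W&=\{z\in X_\infty:\ \|y\|_{z,E}<\|x\|_{z,E}\},\\
W'&=\{z\in X_\infty:\ \|y-x\|_{z,E}<\|x\|_{z,E}\}.
\end{align*}
\end{nota}

\begin{lemma}\label{lem-sep}
Let $B\subset W$ and $B'\subset W'$ be compact. For $n$ large there is an analytic
function $f$ on $X_n$ with $|f|<1$ on $B$ and $|f-1|<1$ on $B'$.
\end{lemma}

\rem For $M_d$ only the case $E=0$ is needed. Then
$f=T_{\varpi^{-m}y}/T_{\varpi^{-m}x}$ works for large $m$, by \eqref{eq-ultra} and
Lemma \ref{lem-size}(a). The general case serves for $P_d$.

\begin{proof}
By Lemma \ref{lem-size}(a) and (b), there is an $\OC$-lattice $\Gamma\subset E$ such
that, for $z\in B\cup B'$, the infima defining $\|y\|_{z,E}$ and $\|y-x\|_{z,E}$ can be
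taken over $\Gamma$. Write $t(w)=T_{\varpi^{-m}w}$. Choose $m$ so large that
$\|w\|_z=|t(w)(z)|^{q^{md}}$ for all $z\in B\cup B'$ and all
$w\in\{x,y,y-x\}+\Gamma$, and that $x+\Gamma$ does not meet $\varpi^m\OC^d$. Put
$$f=\prod_{\lambda\in\Gamma/(\Gamma\cap\varpi^m\OC^d)}
\frac{t(y+\lambda)}{t(x+\lambda)}.$$
This is a finite product with invertible denominators. It is unchanged if $x$ or $y$ is
translated by an element of $\Gamma$.

At a point of $B$, translate $x$ and $y$ so that $|t(x)|$ is minimal on $x+\Gamma$ and
$|t(y)|<|t(x)|$. Minimality and the ultrametric inequality give
$$|t(x+\lambda)|=\max(|t(x)|,|t(\lambda)|)\geq\max(|t(y)|,|t(\lambda)|)
\geq|t(y+\lambda)|.$$
The first inequality is strict for $\lambda=0$, so $|f|<1$.

At a point of $B'$, translate $y$ so that $|t(y-x)|<|t(x+\lambda)|$ for all
$\lambda\in\Gamma$. By \eqref{eq-ultra},
$$\left|\frac{t(y+\lambda)}{t(x+\lambda)}-1\right|
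=\frac{|t(y-x)|}{|t(x+\lambda)|}<1$$
for each $\lambda$, so $|f-1|<1$.
\end{proof}

\section{A Runge property in middle degree}\label{sec-runge}

In this section $C$ is any complete algebraically closed non-archimedean field of
residue characteristic $p$, and cohomology has coefficients in $\Fl$. We use the
standard properties of Berkovich's \'etale cohomology \cite[\S5, \S7]{Ber93}: the exact
sequence of an open subset and its complement, base change for $Rf_!$ (including
extension of $C$), the K\"unneth formula and Poincar\'e duality. Recall also that every
class with compact support comes from a relatively compact open subset.

\subsection{Artin vanishing}

We call a $C$-analytic space \emph{Stein of dimension $k$} if it is smooth of pure
dimension $k$ and is the union of a sequence of strictly affinoid domains $A_m$, each
contained in the interior of the next. The spaces $X_n$ are Stein of dimension $d-1$,
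being finite \'etale over a countable disjoint union of open polydiscs. Products of
Stein spaces are Stein, and the property is preserved by extension of $C$.

\begin{thm}[{Berkovich, \cite[\S6]{Ber96}}]\label{thm-artin}
If $X$ is Stein of dimension $k$, then $H^i_c(X)=0$ for $i<k$.
\end{thm}

\rem This is the dual form of the vanishing of the cohomology of an affinoid above its
dimension, for which see also \cite{Han}, \cite[Theorem 7.3]{BM} and \cite{GZ}. Indeed
$H^i_c(X)$ is the inductive limit of the groups $H^i_c$ of the interiors of the $A_m$,
and the transpose of each transition map factors through $H^{2k-i}(A_m)=0$.

\begin{corol}\label{cor-hyp}
If $Z$ is the zero locus of an analytic function $g$ on a Stein space $X$ of dimension
$k$, then $H^i_c(Z)=0$ for $i<k-1$.
\end{corol}

\begin{proof}
The space $X\setminus Z$ is Stein, being exhausted by the domains
$A_m\cap\{|g|\geq|\eta|^m\}$, where $\eta\in C$ and $0<|\eta|<1$. Use the exact sequence
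$H^i_c(X)\to H^i_c(Z)\to H^{i+1}_c(X\setminus Z)$.
\end{proof}

\subsection{Injectivity of extension by zero}

\begin{propo}\label{prop-runge}
Let $f$ be an analytic function on a Stein space $X$ of dimension $k\geq1$. Then
$H^k_c(\{|f|<1\})\to H^k_c(X)$ is injective.
\end{propo}

\begin{proof}
View $f$ as a map to the affine line with coordinate $t$, and let $\KC=Rf_!\Fl$. By
Corollary \ref{cor-hyp}, applied to the geometric fibres, $\KC$ is concentrated in
degrees $\geq k-1$. Put $\FC=R^{k-1}f_!\Fl$. For $r>0$ we then have an exact sequence
$$\Gamma_c(\{|t|\geq r\},\FC)\xrightarrow{\ \partial\ }H^k_c(\{|f|<r\})
\longrightarrow H^k_c(X),$$
compatible with increasing $r$. Let $\alpha\in H^k_c(\{|f|<1\})$ have zero image in
$H^k_c(X)$. It comes from $\{|f|<r\}$ for some $r<1$. So there is
$s\in\Gamma_c(\{|t|\geq r\},\FC)$ with $\alpha=\partial(s|_{\{|t|\geq1\}})$.

Suppose that $\alpha\neq0$. Then the maximum $R$ of $|t|$ on the support of $s$
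satisfies $R\geq1>r$. After extending $C$, we may assume that this maximum is attained
at a $C$-rational point $t_0$ of the support. Let $\theta$ be the involution
$t\mapsto t_0^2/t$ of $\Gm$. The section $s\otimes\theta^*s$ of
$\FC\otimes\theta^*\FC$ is defined on the open annulus $r<|t|<R^2/r$, and it is non-zero
at the fixed point $t_0$. On its support both $|t|\leq R$ and $R^2/|t|\leq R$ hold, so
the support lies in the compact circle $|t|=R$. Extending by zero, we find
$$\Gamma_c(\Gm,\FC\otimes\theta^*\FC)\neq0.$$

On the other hand, the hypersurface
$$Z=\{(\xi,\xi')\in X\times X:\ f(\xi)f(\xi')=t_0^2\}$$
is the fibre product over $\Gm$ of the maps $f$ and $\theta\circ f$ on $\{f\neq0\}$. The
K\"unneth formula gives $R\Gamma_c(Z)=R\Gamma_c(\Gm,\KC\otimes\theta^*\KC)$. The complex
$\KC\otimes\theta^*\KC$ is concentrated in degrees $\geq2k-2$, so
$$H^{2k-2}_c(Z)=\Gamma_c(\Gm,\FC\otimes\theta^*\FC)\neq0.$$
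Since $X\times X$ is Stein of dimension $2k$, this contradicts Corollary \ref{cor-hyp}.
\end{proof}

\begin{corol}\label{cor-runge}
The images of $H^k_c(\{|f|<1\})$ and $H^k_c(\{|f-1|<1\})$ in $H^k_c(X)$ have zero
intersection.
\end{corol}

\begin{proof}
The open set $\{|f(f-1)|<1\}$ is the disjoint union of $\{|f|<1\}$ and $\{|f-1|<1\}$.
Apply the proposition to $f(f-1)$.
\end{proof}

\section{Non-degeneracy of submodules}

Cohomology with coefficients in $\Zl$ or $\Ql$ is obtained from $\Zm_l$ by extension of
scalars. The $\Zm_l$-cohomology groups of each $X_n^{(h)}$, with or without supports, are
finitely generated \cite{Ber96}. The exact sequence
$$0\to H^i_c(X_n,\Zm_l)/l\to H^i_c(X_n,\mathbb F_l)\to H^{i+1}_c(X_n,\Zm_l)[l]\to0$$
shows that $\VC\subset\VC_{\Fl}$. With Theorem \ref{thm-artin}, it also shows that
$\VC_{\Zl}$ is torsion-free. The quotient $X_n/\varpi^\Zm$ is identified with the union of
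the $X_n^{(h)}$ for $0\leq h<d$, equivariantly for the group
$G^0=\{g\in G:\det g\in\OC^\times\}$. Thus $\VC^\varpi$ embeds $G^0$-equivariantly
into $\VC$.

\subsection{Cohomology with compact supports}\label{sec-V}

Write $\HC=\VC_{\Fl}$. For a subset $S\subset X_\infty$, let $\HC(S)$ be the sum of the
images of the maps
$$H^{d-1}_c(Y,\Fl)\to H^{d-1}_c(X_n,\Fl)\to\HC,$$
where $n\geq0$ and $Y\subset X_n$ is an open set whose preimage in $X_\infty$ lies in a
compact subset of $S$. Then $g\HC(S)=\HC(gS)$ for $g\in G$. Every element of $\HC$ lies
in $\HC(A)$ for some compact set $A$.

\begin{lemma}\label{lem-indep}
With Notation \ref{nota-W}, we have $\HC(W)\cap\HC(W')=0$.
\end{lemma}

\begin{proof}
Let $c$ lie in the intersection. There are compact sets $B\subset W$ and $B'\subset W'$
such that, for all large $n$, some representative of $c$ in $H^{d-1}_c(X_n,\Fl)$ comes both
from an open set with preimage in $B$ and from an open set with preimage in $B'$. Let $f$
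be given by Lemma \ref{lem-sep}. These open sets lie in $\{|f|<1\}$ and $\{|f-1|<1\}$
respectively, so $c=0$ by Corollary \ref{cor-runge}.
\end{proof}

The next statement contains Theorem A.

\begin{thm}\label{thm-V}
Let $\sigma\neq0$ be a representation of a mirabolic group which embeds $U$-equivariantly
into $\HC$. Then $\sigma$ is non-degenerate.
\end{thm}

\begin{proof}
Suppose that $\sigma$ is degenerate, and take $i$, $j$, $E$, $N$ and $u_a$ as in Lemma
\ref{lem-deg}. Choose $c\in\sigma$ with non-zero image in
$\sigma_{N,\psi}\subset\HC_{N,\psi}$, and a compact set $A$ with $c\in\HC(A)$.

On $A$, the function $\|e_j\|_{z,E}\leq\|e_j\|_z$ is bounded by a constant smaller than
$1$. By Lemma \ref{lem-size}(b), $\|ae_i\|_{z,E}$ tends to $1$ uniformly on $A$ as
$|a|\to\infty$. So we can fix $a\neq0$ such that the set $W$ attached to $E$, $x=ae_i$ and
$y=e_j$ contains $A$.

The element $u_a$ fixes $E$ and $x$, and sends $y$ to $y-x$. By Lemma \ref{lem-size}(c),
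$u_aW=W'$. Hence
$$c\in\HC(W)\qquad\text{and}\qquad u_ac\in\HC(W').$$
The group $N$ preserves $E$ and fixes $x$ and $y$ modulo $E$, so it preserves $W$ and
$W'$. By Lemma \ref{lem-indep} and exactness of coinvariants, the map
$$\HC(W)_{N,\psi}\oplus\HC(W')_{N,\psi}\longrightarrow\HC_{N,\psi}$$
is injective. But $c$ and $u_ac$ have the same non-zero image in $\HC_{N,\psi}$. This is a
contradiction.
\end{proof}

\subsection{Cohomology without supports}\label{sec-U}

Poincar\'e duality identifies the free quotient of $H^{d-1}(X_n/\varpi^\Zm,\Zm_l)$ with the
$\Zm_l$-dual of $H^{d-1}_c(X_n/\varpi^\Zm,\Zm_l)$, up to a Tate twist. The coverings
$X_n\to X_1$ have $p$-power degree, so we may pass to the limit. We obtain an isomorphism
of admissible representations of $G$,
\begin{equation}\label{eq-dual}
\UC^\varpi\simeq(\VC^\varpi)^\vee.
\end{equation}
Pull-back gives a $G$-map $\UC^\varpi\to\UC$. It is injective, because restriction to the
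$X_n^{(h)}$ with $0\leq h<d$ gives a $G^0$-equivariant retraction
$\rho:\UC\to\UC^\varpi$. We need the following part of the description of the rational
cohomology.

\begin{thm}[{\cite[Theorem 2.3.5]{Boy09}; see also \cite[\S4.1]{Dat}}]\label{thm-rat}
As a representation of $G$, the space $\VC^\varpi_{\Ql}$ is a direct sum of representations
$\St_s(\pi_0)$ on which $\varpi$ acts trivially, where $\pi_0$ is an irreducible cuspidal
representation of $GL_g(K)$ and $sg=d$. All such representations occur. The subspace of
$D^\times$-invariants is the Steinberg representation $\St_d$, with multiplicity one.
\end{thm}

\begin{proof}[Proof of Theorem B(i)]
The profinite group $D^\times/\varpi^\Zm$ contains a pro-$p$ subgroup of index $d(q^d-1)$,
so its pro-order is prime to $l$. By averaging, the submodule $L$ of $D^\times$-invariants
in $\VC^\varpi_{\Zl}$ is a $G$-stable direct summand. It is a lattice in $\St_d$, by Theorem
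\ref{thm-rat}.

The reduction $\overline L=L\otimes\Fl$ has finite length. It is reducible by Proposition
\ref{prop-st}, since $d>e$. The module $L_{U,\psi}$ is torsion-free of rank one, so
$\overline L$ has at most one non-degenerate constituent, counted with multiplicity. By
Theorem A, an irreducible subrepresentation of $\overline L$ is non-degenerate. The quotient
by it is therefore non-zero and degenerate. Hence $\overline L$ has a degenerate irreducible
quotient $\pi$.

As $\overline L$ is a direct summand of $\VC^\varpi$, the isomorphism \eqref{eq-dual} gives
$$\pi^\vee\subset\overline L^{\,\vee}\subset\UC^\varpi\subset\UC.$$
By Lemma \ref{lem-dual}, $\pi^\vee$ is degenerate. By (BZ3), it contains an irreducible
subspace for each mirabolic group, and this subspace is degenerate too.
\end{proof}

\rem Theorem A serves here only to decide which of $\overline L$ and
$\overline L^{\,\vee}$ has a degenerate subspace. Without it, the argument already shows
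that the two halves of the main theorem of \cite{Boy} cannot both hold.

\rem For $d=3$ and $l\geq5$ dividing $q+1$, the reducibility of $\overline L$ can be seen
directly. The Iwahori subgroup has pro-order prime to $l$. Its invariants in $\overline L$
form a line, on which the Hecke operators of the simple reflections act by $-1\equiv q$.
This is the Hecke module of an unramified character of $G$, so that character is a
constituent of $\overline L$.

\begin{proof}[Proof of Theorem B(ii)]
Let $\pi=\St_s(\pi_0)$ occur in Theorem \ref{thm-rat}. The representation $\pi_0$ is
integral, because its central character is. Let $\varrho$ be its reduction. We claim that
$s<m(\varrho)$. If $q\equiv1\bmod l$, then $m(\varrho)=l=e>d\geq s$. Otherwise, comparing
central characters gives $q^{\epsilon(\varrho)g}\equiv1\bmod l$, whence
$m(\varrho)g\geq\epsilon(\varrho)g\geq e>sg$.

By Proposition \ref{prop-st}, all lattices in $\pi$ have the same irreducible reduction
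$\overline\pi$. Using the saturated lattice $\pi\cap\VC^\varpi_{\Zl}$, we see that
$\overline\pi$ embeds into $\VC^\varpi$. By Theorem A, it has no non-zero degenerate
mirabolic submodule.

The family of these $\pi$ is stable under contragredients, so $\UC^\varpi_{\Ql}$ is a
countable direct sum of its members. Intersect $\UC^\varpi_{\Zl,free}$ with the partial sums
and reduce. This gives an exhaustive increasing filtration of $\UC^\varpi$ with graded pieces
of the form $\overline\pi$. If $\sigma\subset\UC^\varpi$ is a non-zero mirabolic submodule,
its first non-zero intersection with this filtration embeds into a graded piece. So $\sigma$
is non-degenerate.

Finally, let $\sigma\subset\UC$ be non-zero and stable under a mirabolic group $Q$. Choose
$\gamma\in Q$ with $\det\gamma=\varpi$. The maps
$\rho_k=\gamma^k\rho\gamma^{-k}:\UC\to\UC^\varpi$, for $k\in\Zm$, are $G^0$-equivariant.
Their kernels have zero intersection, since an element of $\UC$ is determined by its
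restrictions to the towers $(X_n^{(h)})_n$. So $\sum_k\rho_k(\sigma)$ is a non-zero subspace
of $\UC^\varpi$. It is stable under $\gamma$ and $Q\cap G^0$, hence under $Q$, and is therefore
non-degenerate. As a representation of $U$ it is a quotient of a sum of copies of $\sigma$.
Thus $\sigma$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem B(iii)]
If $\pi$ is an irreducible quotient of $\UC^\varpi$, then $\pi^\vee\subset\VC^\varpi$ by
\eqref{eq-dual}. Apply Theorem A and Lemma \ref{lem-dual}.
\end{proof}

\rem The cohomology of $X_n$ is a product over $h$. If one replaces it by the direct sum,
the assertion on \emph{irreducible} subspaces becomes true, but for a formal reason. Let
$\tau$ be the resulting representation, graded by $h$. Suppose that $\sigma\subset\tau$ is
irreducible and degenerate under $M_d$, and take $j$ as in the proof of Lemma \ref{lem-deg}.
Then $\sigma_{N_j,\psi}$ is an irreducible representation of $GL_{j-1}(K)$, by
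\cite[\S3]{BZ}. By Schur's lemma, the scalar $\varpi\in GL_{j-1}(K)$ has an eigenvector in
$\tau_{N_j,\psi}$. This is impossible, since it shifts the grading by $\pm(j-1)$. The case of
$P_d$ is symmetric. The same observation applies to $\VC$. This is why Theorem A is stated
for all subspaces and also for $\VC^\varpi$, where the grading gives no such argument.

\end{document}
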